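\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\Mp}{M^{\mathrm{par}}}
\newcommand{\En}{\mathsf E}
\newcommand{\one}{\mathbf 1}

\title{Optimal Brownian comparison for every curve of the Airy line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The curves of the Airy line ensemble, a central object in the Kardar-Parisi-Zhang
universality class, resemble Brownian motion on compact intervals. Calvert, Hammond and
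Hegde quantified this resemblance, and Dauvergne showed that the Radon-Nikodym derivative
is bounded, by a constant with unspecified dependence on the number of curves. We determine
how large the derivative is. Any event for the increments of the $k$th stationary curve on
an interval of length $t$ is at most $e^{\lambda_kt}$ times as likely as it is for Brownian
motion. The rate $\lambda_k\sim\frac12(3\pi k/2)^{2/3}$ is explicit, and the bound is
attained up to a factor polynomial in $k$ and $t$. We also find the optimal rate for any
finite set of curves, and sharp asymptotics, uniform in $k$ and $t$, for the $k$th
parabolic curve and for the top $k$ parabolic curves. A comparison of the same order holds
in Brownian last passage percolation, for events of arbitrarily small probability. The
proofs treat a prescribed curve as a moving wall in a gas of free fermions.
\end{abstract}

\maketitle

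\section{Introduction}

\subsection{KPZ universality}
A one-dimensional interface that grows by local random rules is expected, at late times and
in suitably scaled coordinates, to be described by the universal objects of the
Kardar-Parisi-Zhang (KPZ) class. For growth from a single seed, the limiting profile is the
Airy$_2$ process minus a parabola \cite{PS}. The Airy$_2$ process is the highest curve of
the stationary \emph{Airy line ensemble} $\A_1>\A_2>\cdots$, constructed in \cite{CH}. Many
arguments about random growth estimate the probability of an event for Brownian motion and
then transfer the estimate to these curves. This article finds the price of the transfer.

\subsection{How Brownian are the limiting curves?}
Let $\B$ denote the law of independent Brownian motions of rate two on $[0,t]$, started at
zero. Their number will be clear from the context. For a finite set $J\subset\N$, let
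$M_J(t)$ be the least $M\in[1,\infty]$ such that
\[
\P\Big(\big(\A_j(\cdot)-\A_j(0)\big)_{j\in J}\in A\Big)\le M\,\B(A)
\qquad\text{for every Borel set }A .
\]
Thus $M_J(t)$ is the essential supremum of a Radon-Nikodym derivative. Define $\Mp_J(t)$ in
the same way for the curves $\A_j(s)-(s-t/2)^2$. By stationarity, this constant describes
the parabolic Airy line ensemble on $[-t/2,t/2]$, and on any other interval of length $t$
after an affine correction. We write $M_k$ and $\Mp_k$ when $J=\{k\}$, and
$[k]=\{1,\dots,k\}$.

The comparison has been made in increasingly strong forms. Corwin and Hammond \cite{CH}
proved absolute continuity. The main theorem of Calvert, Hammond and Hegde \cite{CHH} says
that an event of small Brownian probability $\epsilon$ has probability at most
$\epsilon\exp\big(C_k\,t\,(\log\epsilon^{-1})^{5/6}\big)$ for the $k$th parabolic curve.
Their constant $C_k$ grows exponentially in $k$. Dauvergne \cite{Dau} then proved that
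$\Mp_{[k]}(t)\le e^{C_k't^3}$ for $t\ge1$, with an unspecified constant $C_k'$. It remains
to ask what the best constants are.

The answer is expressed through the zeros $-\alpha_1>-\alpha_2>\cdots$ of the Airy function.
Define continuous functions $m>0$ and $N$ on $\R$ by
\[
\Ai(-u)=m(u)\sin\pi N(u),\qquad \Bi(-u)=m(u)\cos\pi N(u),\qquad N(-\infty)=0 .
\]
The function $N$ is increasing, and its inverse $\alpha:(0,\infty)\to\R$ satisfies
$\alpha(i)=\alpha_i$. Set
\begin{equation}\label{e.lambda}
\lambda_k=\int_0^k\alpha(v)\,dv-\sum_{i<k}\alpha_i
=\frac12\Big(\frac{3\pi k}2\Big)^{2/3}+O(1).
\end{equation}
Numerically, $\lambda_1\approx1.00$. Throughout, $G$ and $g$ denote large and small positive
absolute constants that may change from line to line. The constants implicit in $O(\cdot)$
are also absolute.

\begin{theorem}\label{t.stat}
For all $k\in\N$, $t>0$ and Borel sets $A$,
\[
\P\big(\A_k(\cdot)-\A_k(0)\in A\big)\le e^{\lambda_kt}\,\B(A).
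\]
The rate is optimal for every $k$: if $t\ge1$, then $M_k(t)\ge g\,k^{-7}t^{-4}e^{\lambda_kt}$.
\end{theorem}

The next theorem concerns the parabolic curves studied in \cite{CHH} and \cite{Dau}.

\begin{theorem}\label{t.par}
Uniformly in $k\in\N$ and $t\ge1$,
\begin{align}
\log\Mp_k(t)&=\frac{t^3}{12}+\frac12\Big(\frac{3\pi k}2\Big)^{2/3}t
+O\big(t^{3/2}+\log k\big),\label{e.one}\\
\log\Mp_{[k]}(t)&=\frac{kt^3}{12}+\frac15\Big(\frac{3\pi}2\Big)^{2/3}k^{5/3}t
+O\big((kt)^{3/2}\big).\label{e.top}
\end{align}
\end{theorem}

In both formulas the error is negligible against the sum of the two main terms as
$k+t\to\infty$, in any manner. In particular, the best constant $C_k'$ in Dauvergne's bound
has order $k^{5/3}$.

The method also applies before the limit is taken. Let $D_1>\dots>D_n$ be $n$ standard
Brownian motions started at zero and conditioned never to meet, and set
\[
\mathcal L^n_k(s)=n^{-1/3}\big(D_k(n+2n^{2/3}s)-2n-2n^{2/3}s\big).
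\]
Up to a factor of $2^{1/2}$, this is in law the scaled line ensemble of Brownian last passage
percolation (LPP); see \cite{OY,CHH}.

\begin{theorem}\label{t.lpp}
Let $1\le k\le n-3$ and $1\le t\le n^{1/3}/2$. For every Borel set $A$,
\[
\P\big(\mathcal L^n_k(\cdot-t/2)-\mathcal L^n_k(-t/2)\in A\big)
\le\exp\Big(G\big(t^3+k^{2/3}t+k^{4/3}n^{-1/3}\big)\Big)\,\B(A).
\]
\end{theorem}

The comparison in \cite{CHH} requires $\B(A)\ge\exp(-c_kn^{1/12})$, and no such condition
appears here. For $k\le n^{1/2}$ the exponent is $O(t^3+k^{2/3}t)$. Since $\mathcal L^n$
converges to the parabolic Airy line ensemble, \eqref{e.one} shows that this order cannot be
improved uniformly in $n$.

Two limitations should be stated. The theorem of \cite{CHH} applies to an abstract class of
regular Brownian Gibbs ensembles. We treat its two examples, the Airy and Brownian LPP
ensembles, and make no claim about the whole class. We also do not identify the exact
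polynomial correction in Theorem~\ref{t.stat}.

\subsection{An application: movement in an interval}
\begin{corollary}\label{c.move}
For all $k\in\N$ and $t,x>0$,
\[
\P\Big(\sup_{s\in[0,t]}|\A_k(s)-\A_k(0)|\ge x\Big)\le2\exp\big(\lambda_kt-x^2/(4t)\big).
\]
Moreover, the law of $\A_k(\cdot)-\A_k(0)$ on $[0,t]$ is within $\lambda_kt$ of $\B$ in
total variation.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{t.stat} combined with the reflection principle. For the
second, $\nu\le M\B$ implies $\nu(A)-\B(A)\le1-M^{-1}\le\log M$.
\end{proof}

The corresponding tail bound in \cite{CHH}, for $k=1$, has a term of order $tx^{5/3}$ in
place of $\lambda_kt$.

\subsection{Pertinent recent work}
The comparison of \cite{CHH} built on Hammond's comparison with Brownian bridge \cite{Ham}.
The closest work to ours is \cite{Dau}. It shows that the density of the top $k$ parabolic
curves is $\exp\big(-\mathsf S+O_k(t^3+t^{1/2}\mathsf S^{5/6})\big)$ for an explicit
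functional $\mathsf S\ge0$ of the path, and notes that the order $t^3$ is optimal. The
quantities that we compute lie inside this error term. A remark in the arXiv version of
\cite{Dau} says that boundedness fails for the stationary ensemble. Theorem~\ref{t.stat}
disagrees with that remark. (Removing the parabola multiplies the density by at most
$\exp(O_{k,t}(1+\mathsf S^{2/3}))$, so the formula just quoted also points to boundedness.)
Our proofs do not use \cite{Dau}.

Other developments extend the comparison to the KPZ line ensemble \cite{Wu}, and to the KPZ
fixed point with general initial data \cite{SV,TS1,TS2}. We do not pursue these directions.

\subsection{Method of proof}
The works \cite{CH,Ham,CHH,Dau} resample curves using the Brownian Gibbs property. We return
instead to the free fermion picture of Pr\"ahofer and Spohn \cite{PS}, in which the curves
are the trajectories of fermions in a linear potential. If the $k$th trajectory is
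prescribed, the other particles see it as a moving wall. However roughly the wall moves,
their evolution operator is bounded in terms of the ground state energy at each instant.
The rate $\lambda_k$ is the energy saved by the best position of the wall, which is
$-\alpha_k$.

For optimality, we show that the ground states with and without this wall have an overlap
that does not vanish as the number of particles grows. This is special to the position of
the wall, which is a node of the highest occupied state.

Several ideas come from elsewhere. Hard wall energies of fermions were used to compute
survival exponents in \cite{GLMS}. The Cauchy determinant formula for the overlap is a
variant of one used by Gebert \cite{Geb} to study Anderson's orthogonality catastrophe. The
exponential weights of Section~\ref{s.upper} are those of Agmon \cite{Agm} and Davies
\cite{Dav}. The exchange of an area tilt for a parabola appears in \cite{FS,DS}.

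\subsection{Organization of the article}
Section~\ref{s.setup} introduces the finite system and states the main result for general
$J$. Section~\ref{s.frame} sets up the framework of walls and their costs. The upper bounds
are proved in Section~\ref{s.upper} and the lower bounds in Section~\ref{s.lower}.
Section~\ref{s.lpp} treats Brownian LPP.

\section{Notation and setup}\label{s.setup}

\subsection{The Airy phase}
We use standard facts about Airy functions from \cite[Chapter 9]{DLMF}. The Wronskian
identity gives $N'=(\pi m)^{-2}$, and
$m(u)^2=\pi^{-3/2}\int_0^\infty r^{-1/2}e^{-ur-r^3/12}dr$ is decreasing. So $N$ is convex
and $\alpha$ is concave. The function $N$ decays faster than exponentially at $-\infty$, and
\[
\alpha(v)=(3\pi v/2)^{2/3}+O(v^{-1/3}),\qquad gv^{-1/3}\le\alpha'(v)\le Gv^{-1/3}
\qquad(v\ge1/2).
\]
Put $I(v)=\int_0^v\alpha$ and $\Gamma(u)=\int_{-\infty}^uN$. Young's inequality reads
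\begin{equation}\label{e.young}
\Gamma(u)-vu\ge-I(v)\quad(u\in\R,\ v\ge0),\qquad\text{with equality at }u=\alpha(v).
\end{equation}
The trapezoid rule, with $\int_1^\infty|\alpha''|=\alpha'(1)$, gives
$\lambda_k=\alpha_k/2+O(1)$, as claimed in \eqref{e.lambda}. Both $I(k)$ and
$\sum_{i\le k}\alpha_i$ equal $\frac35k\alpha_k+O(k^{2/3})$.

\subsection{A finite system of curves}
Consider $\sum_{i\le q}(-\partial_i^2+y_i)$ on the set of decreasing lists of $q$ points in
an interval, with Dirichlet boundary conditions. Its lowest eigenvalue is the sum of the $q$
lowest eigenvalues of $h=-\partial^2+y$ on that interval. We call it the \emph{energy of $q$
particles} in the interval. The normalised ground state is the absolute value of the
determinant of the corresponding $q$ eigenfunctions. This determinant has constant sign.

On $(-\alpha_n,\infty)$, the eigenvalues and normalised eigenfunctions of $h$ are
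\[
e_i=\alpha_i-\alpha_n,\qquad\varphi_i(y)=\alpha'(i)^{1/2}\Ai(y-e_i)\qquad(i\in\N).
\]
The symbol $o(1)$ refers to $n\to\infty$ with all other parameters fixed. The spacings of
the $e_i$ near any fixed value are $o(1)$. So, for continuous and exponentially decaying $F$,
\begin{equation}\label{e.riemann}
\sum_{i\le n}\alpha'(i)F(e_i)\to\int_{-\infty}^0F(z)\,dz .
\end{equation}

Let $\Omega=\{y_1>\dots>y_n>-\alpha_n\}$. Let $H$ be the $n$-particle operator on $\Omega$,
with ground state $\Psi$ and energy $\En=\sum_{i\le n}e_i$. Let $Y=(Y_1,\dots,Y_n)$ be the
stationary diffusion with generator $\Delta+2\nabla\log\Psi\cdot\nabla$. With respect to
independent rate two Brownian motions started from Lebesgue measure, its law on $[0,t]$ has
density
\begin{equation}\label{e.law}
\Psi(w(0))\Psi(w(t))\exp\Big(t\En-\int_0^t\sum_iw_i(s)\,ds\Big)
\one\{w(s)\in\Omega\text{ for all }s\}.
\end{equation}
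This is the Dyson Ferrari-Spohn diffusion, run at twice the usual speed and lowered by
$\alpha_n=(3\pi n/2)^{2/3}+o(1)$. We use the following result.

\begin{theorem}[Dimitrov and Serio {\cite[Theorem 1]{DS}}]\label{t.ds}
As $n\to\infty$, $Y$ converges weakly to $\A$, in the topology of uniform convergence on
compact subsets of $\N\times\R$.
\end{theorem}

\subsection{Main result}
Let $J\subset\N$ be finite, with largest element $k$. A \emph{gap} of $J$ is a maximal run
$\{a+1,\dots,a+q\}$ of consecutive elements of $[k]\setminus J$. Let $\kappa_q(\ell)$ be the
energy of $q$ particles in $(0,\ell)$, so that $\kappa_q(\infty)=\sum_{i\le q}\alpha_i$.
With the convention $0\cdot\infty=0$, define
\[
\Lambda_J=I(k)-\sum_{\text{gaps}}\ \inf_{0<\ell\le\infty}\big(a\ell+\kappa_q(\ell)\big).
\]
For example, $\Lambda_{\{k\}}=\lambda_k$ and $\Lambda_{[k]}=I(k)$.

\begin{theorem}\label{t.main}
For every finite $J\subset\N$ and $t>0$, we have $M_J(t)\le e^{\Lambda_Jt}$. Moreover,
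$t^{-1}\log M_J(t)\to\Lambda_J$ as $t\to\infty$.
\end{theorem}

\section{Proof framework}\label{s.frame}

\subsection{Prescribed curves as walls}
Fix $J$ with $k=\max J<n$, and write $Y_J=(Y_j)_{j\in J}$. For a decreasing list
$x=(x_j)_{j\in J}$ with $x_k>-\alpha_n$, let $\Omega(x)$ be the slice of $\Omega$ on which
the coordinates in $J$ equal $x$. Let $\psi_x$ be the restriction of $\Psi$ to this slice.
Then $p(x)=\|\psi_x\|^2$ is the density of $Y_J(0)$.

The slice is a product. The particles of each gap lie between two of the \emph{walls} $x_j$,
or above the highest wall. The last $n-k$ particles, which we call the \emph{sea}, lie in
$(-\alpha_n,x_k)$. Let $\mathcal E(x)$ be the total energy of these groups, minus $\En$.

Integrating out the other curves in \eqref{e.law} shows that $Y_J$ has density
\begin{equation}\label{e.rho}
\rho(w)=\exp\Big(t\En-\int_0^t\sum_{j\in J}w_j\Big)\,
\big\langle\psi_{w(0)},U_w\psi_{w(t)}\big\rangle .
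\end{equation}
Here
$U_w\psi(z)=\E_z\big[e^{-\int_0^t\sum_iZ_i}\one\{Z(s)\in\Omega(w(s))\ \forall s\}\,\psi(Z(t))\big]$,
where $Z$ consists of $n-|J|$ independent rate two Brownian motions. The density vanishes
unless $w$ stays ordered and above $-\alpha_n$.

\begin{proposition}[Moving walls]\label{p.wall}
For every such continuous path $w$,
\[
\rho(w)\le\sqrt{p(w(0))\,p(w(t))}\,
\exp\Big(-\int_0^t\Big[\sum_{j\in J}w_j(s)+\mathcal E(w(s))\Big]ds\Big).
\]
\end{proposition}

\begin{proof}
Fix $\eta>0$. Let $\Omega^\eta(x)$ be the product domain in which the interval of each group
is extended by $\eta$ beyond each of its walls. Let $\mathcal E^\eta(x)$ be the
corresponding energy, minus $\En$. Take a partition $(s_r)$ of $[0,t]$ so fine that each
$w_j$ varies by less than $\eta$ on each piece. Then
$\Omega(w(s))\subset\Omega^\eta(w(s_r))$ for $s\in[s_r,s_{r+1}]$.

By the Feynman-Kac formula, $U_w$ is dominated, on nonnegative functions, by the product of
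the Dirichlet semigroups of these fixed domains. The $L^2$ norm of that product is at most
\[
\exp\Big(-t\En-\sum_r(s_{r+1}-s_r)\,\mathcal E^\eta(w(s_r))\Big).
\]
Dirichlet eigenvalues depend continuously on the endpoints of an interval. Let the mesh, and
then $\eta$, tend to zero.
\end{proof}

\subsection{The gap and sea costs}
For $u<\alpha_n$, let $\mu_1<\mu_2<\cdots$ be the Dirichlet eigenvalues of $h$ on
$(-\alpha_n,-u)$. Define the \emph{sea cost}
\[
\Gamma^k_n(u)=\sum_{i\le n-k}\mu_i-\En .
\]
A gap of width $\ell$ whose lower wall is at height $b$ has energy $qb+\kappa_q(\ell)$. The
gap also lifts each of the $a$ particles above it by $\ell$. Hence
\begin{equation}\label{e.costs}
\sum_{j\in J}x_j+\mathcal E(x)\ \ge\ kx_k+\sum_{\text{gaps}}\big(a\ell+\kappa_q(\ell)\big)
+\Gamma_n^k(-x_k).
\end{equation}
For $J=\{k\}$ this is the identity
\begin{equation}\label{e.single}
x+\mathcal E(x)=kx+\sum_{i<k}\alpha_i+\Gamma^k_n(-x).
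\end{equation}

\begin{lemma}[Sea cost]\label{l.sea}
The function $\Gamma_n^k$ is nonnegative and nondecreasing, and converges pointwise to
$\Gamma$. For each $v\ge0$,
\[
\inf_{u<\alpha_n}\big(\Gamma_n^k(u)-vu\big)\ge-I(v)-o(1).
\]
\end{lemma}

\begin{proof}
Domain monotonicity shows that $\mu_i\ge e_i$ and that $\mu_i$ increases with $u$. Since
$e_i\le0$ for $i\le n$, the first claim follows.

The solution of $h\chi=\mu\chi$ that vanishes at $-u$ is
$m(\mu-y)\sin\pi\big(N(\mu-y)-N(\mu+u)\big)$. Counting its zeros shows that the number of
eigenvalues at most $\mu$ is $\lfloor N(\mu+\alpha_n)-N(\mu+u)\rfloor$, and that
\begin{equation}\label{e.mu}
\mu_i-e_i=\alpha\big(i+N(\mu_i+u)\big)-\alpha(i).
\end{equation}
Fix $u$, and an integer $K\ge N(u+1)$. For large $n$ we have $e_{n+K}\le1$, so the count
gives $\mu_i\le e_{i+K}$ for all $i\le n$. By \eqref{e.mu} and concavity,
$\mu_i-e_i\le\alpha'(i)N(e_i+u+K\alpha'(1))$. Also
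$\mu_i-e_i=(1+o(1))\alpha'(i)N(e_i+u)$ uniformly for $e_i$ in a bounded set. The $k$ omitted
levels $e_{n-k+1},\dots,e_n$ are $o(1)$. So \eqref{e.riemann} gives
$\Gamma_n^k(u)\to\int_{-\infty}^0N(z+u)\,dz=\Gamma(u)$.

By monotonicity, the convergence is uniform on $(-\infty,R]$ for each $R$. In view of
\eqref{e.young}, it remains to treat $u\in[R,\alpha_n)$ for one $R$. Take an integer
$K\ge4v+4$ and $R\ge2\alpha_K+|I(v)|$. Let $i_0$ be the least index with $e_{i_0}\ge-u/2$.
For $i\ge i_0$ we have $N(\mu_i+u)\ge K$, so that $\mu_i\ge e_{i+K}$ by \eqref{e.mu}. Since
$\alpha_{i_0}\ge\alpha_n/2$, the spacings near and beyond $i_0$ are $o(1)$, uniformly in
$u$. For large $n$ we therefore have
\[
\Gamma^k_n(u)\ge\sum_{i=i_0}^{n-k}(e_{i+K}-e_i)\ge K(e_{n-k}-e_{i_0+K})\ge Ku/4
\ge vu+|I(v)|.\qedhere
\]
\end{proof}

\subsection{Restoring the parabola}
Passing from the stationary to the parabolic curves adds $Q(s)=s(t-s)$ to each increment. By
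the Cameron-Martin theorem and an integration by parts, the $\B$-density of Brownian motion
plus $Q$, evaluated at $f+Q$, is
\begin{equation}\label{e.cm}
\mathcal D(f)=\prod_{j\in J}\exp\Big(\frac{t^3}{12}+\int_0^tf_j-\frac t2\big(f_j(0)+f_j(t)\big)\Big).
\end{equation}
This expression is unchanged when constants are added to the $f_j$.

\begin{lemma}\label{l.par}
Let $\Upsilon$ be a continuous function that does not depend on $n$. Suppose that, uniformly
in $w$,
\[
\rho(w)\le\sqrt{p(w(0))\,p(w(t))}\,\exp\Big(-\int_0^t\sum_{j\in J}w_j
+\tfrac12\Upsilon(w(0))+\tfrac12\Upsilon(w(t))+o(1)\Big).
\]
Then
$\Mp_J(t)\le e^{|J|t^3/12}\,\E\exp\big(\Upsilon(\A_J(0))-t\sum_{j\in J}\A_j(0)\big)$.
\end{lemma}

\begin{proof}
Restrict to the open event that $Y_J(0)$ and $Y_J(t)$ lie in $(-R,R)^J$. On it, the density
of the increments of $Y_J+Q$ at $f+Q$ is the integral of $\mathcal D(x+f)\rho(x+f)$ over
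those $x$ for which $x$ and $x+f(t)$ lie in this box. The area terms cancel. By the
Cauchy-Schwarz inequality, the density is at most
\[
e^{|J|t^3/12+o(1)}\,\E\Big[\exp\Big(\Upsilon(Y_J(0))-t\sum_{j\in J}Y_j(0)\Big)\chi(Y_J(0))\Big],
\]
where $\chi$ is a continuous, compactly supported, $[0,1]$-valued function equal to one on
the box. Apply Theorem~\ref{t.ds} and the portmanteau theorem, and then let $R\to\infty$.
This proves the required inequality for open sets $A$. Outer regularity of $\B$ extends it
to Borel sets.
\end{proof}

\section{Proving the density bounds}\label{s.upper}

\subsection{The stationary curves}
\begin{proof}[Proof of the upper bounds in Theorems~\ref{t.stat} and~\ref{t.main}]
By Lemma~\ref{l.sea} with $v=k$, the right-hand side of \eqref{e.costs} is at least
$-\Lambda_J-o(1)$, uniformly in $x$. By Proposition~\ref{p.wall}, the increments of $Y_J$
have $\B$-density
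\[
\int\rho(x+f)\,dx\le e^{\Lambda_Jt+o(1)}\int\sqrt{p(x)\,p(x+f(t))}\,dx\le e^{\Lambda_Jt+o(1)} .
\]
The bound passes to the limit for open sets, and hence for Borel sets.
\end{proof}

\subsection{Exponential moments}
For the parabolic curves we need one-point estimates that are uniform in the index.

\begin{lemma}\label{l.laplace}
Let $k\in\N$ and $\tau\ge1$.
\begin{enumerate}
\item[(i)] $\log\E e^{-\tau\A_k(0)}\le\tau\alpha_k+G(\tau^{3/2}+\log k)$.
\item[(ii)] If $\alpha_k^{1/2}\le\tau\le gk^{4/3}$, then
$\log\E e^{\tau\A_k(0)}\le-\tau\alpha_k+G\tau^{3/2}$.
\item[(iii)] $\E|\A_k(0)+\alpha_k|\le Gk^{1/6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (i) for $\tau\le\alpha_k^{1/2}$.} For $u\ge2$, let $\mathcal N$ be the number of
points $\A_i(0)$ above $-u$. It is distributed as a sum of independent Bernoulli variables
\cite{HKPV}, with mean $\frac2{3\pi}u^{3/2}+O(1)=N(u)+O(1)$ and variance $O(\log u)$
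\cite{Sos}. Such a sum satisfies
$\log\E e^{-2\pi(\mathcal N-\E\mathcal N)}\le e^{2\pi}\operatorname{Var}\mathcal N$. For
$u=\alpha_k+s$ with $s\ge0$, the mean is at least $k+s\alpha_k^{1/2}/\pi-G$. Thus
\[
\P\big(\A_k(0)\le-\alpha_k-s\big)\le G(\alpha_k+s)^Ge^{-2s\alpha_k^{1/2}} .
\]
Integrating against $\tau e^{\tau s}ds$ gives the claim.

\emph{An energy inequality.} Let $F$ be plus or minus the average of $q$ of the coordinates
$y_i$. Let $\E_\sigma$ denote expectation under the density $u^2$, where $u$ is the
normalisation of $e^{\sigma F/2}\Psi$. Since $H\Psi=\En\Psi$, integration by parts gives
\[
\langle u,(H-\En)u\rangle=|\nabla(\sigma F/2)|^2=\sigma^2/(4q).
\]
Now fix $l$ and $v>0$. Discard the term $|\partial_lu|^2$ from the quadratic form, and apply
the variational principle on each slice $y_l=x$. By \eqref{e.single} and Lemma~\ref{l.sea},
for large $n$ the form is at least
\[
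(l-v)\E_\sigma[y_l]+\sum_{i<l}\alpha_i-I(v)-1 .
\]
Since $I(v)\le I(l)+(v-l)\alpha(v)$, we obtain, for all $\sigma\in[0,\tau]$,
\begin{equation}\label{e.agmon}
(l-v)\big(\E_\sigma[y_l]+\alpha(v)\big)\le\lambda_l+1+\tau^2/(4q).
\end{equation}

\emph{Parts (i) and (ii) for $\tau\ge\alpha_k^{1/2}$.} Put $q=\lceil\tau^{3/4}\rceil$. For
(i), take $l=k+q-1$ and $F=-q^{-1}\sum_{i=k}^ly_i$, so that $-y_k\le F\le-y_l$. For (ii),
take $l=k-q+1$ and $F=q^{-1}\sum_{i=l}^ky_i$, so that $y_k\le F\le y_l$. Put
$r=l^{1/3}\tau^{1/2}$, and take $v=l+r$ for (i) and $v=l-r$ for (ii). In (ii), a small
choice of $g$ ensures that $q\le k/2$ and $r\le l/2$.

In both cases $l\ge q\ge\tau^{3/4}$ and $l^{1/3}\le G\tau$. So the right-hand side of
\eqref{e.agmon} is at most $Gr\tau^{1/2}$, and
\[
|\alpha(v)-\alpha_k|\le Gq^{2/3}+Gl^{-1/3}r\le G\tau^{1/2}.
\]
Thus $\E_\sigma F\le\pm\alpha_k+G\tau^{1/2}$, with the plus sign for (i) and the minus sign
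for (ii). Now use $\log\E e^{\tau F(Y(0))}=\int_0^\tau\E_\sigma F\,d\sigma$,
Theorem~\ref{t.ds} and Fatou's lemma.

\emph{Part (iii).} For large $k$, apply (i) and (ii) with $\tau=\alpha_k^{1/2}$, and
Jensen's inequality. For each remaining $k$, the mean is finite by (i) and because
$\A_k(0)\le\A_1(0)$, which has the Tracy-Widom law.
\end{proof}

\subsection{One parabolic curve}
\begin{proof}[Proof of the upper bound in \eqref{e.one}]
By \eqref{e.single} and Lemma~\ref{l.sea} with $v=k-1$,
\[
\mathcal E(x)\ge\sum_{i<k}\alpha_i-I(k-1)-o(1)=\int_{k-1}^k\alpha-\lambda_k-o(1).
\]
Proposition~\ref{p.wall} and Lemma~\ref{l.par}, with constant $\Upsilon$, give the explicit
bound
\[
\Mp_k(t)\le\exp\Big(\frac{t^3}{12}+\lambda_kt-t\int_{k-1}^k\alpha\Big)\,\E e^{-t\A_k(0)} .
\]
Since $\int_{k-1}^k\alpha=\alpha_k+O(1)$, Lemma~\ref{l.laplace}(i) and \eqref{e.lambda}
complete the proof.
\end{proof}

For $k=1$, the bound is simply $\Mp_1(t)\le e^{t^3/12}\,\E e^{-t\A_1(0)}$.

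\subsection{The top $k$ parabolic curves}
\begin{proof}[Proof of the upper bound in \eqref{e.top}]
Let $J=[k]$. Then $\mathcal E(x)=\Gamma^k_n(-x_k)\ge0$, so Lemma~\ref{l.par} applies with
$\Upsilon=0$. With Lemma~\ref{l.laplace}(i), it gives
\[
\Mp_{[k]}(t)\le e^{kt^3/12}\,\E e^{-kt\A_k(0)}
\le\exp\big(kt^3/12+kt\alpha_k+G(kt)^{3/2}\big).
\]
Let $g_0\le1$ be a small absolute constant. If $t\ge g_0k^{1/3}$, then
$k^{5/3}t\le G(kt)^{3/2}$ and we are done.

Suppose that $t<g_0k^{1/3}$. We use the fact that the sea has little time to rise. Let $H'$
be the operator for $n-k$ particles in $(-\alpha_n,\infty)$, minus $\En$. Removing the walls
in \eqref{e.rho} gives
\[
\rho(w)\le e^{-\int_0^t\sum_jw_j}\,\|e^{-tH'/2}\psi_{w(0)}\|\,\|e^{-tH'/2}\psi_{w(t)}\| .
\]
Denote the positions of these particles by $z_1>z_2>\cdots$. Put $q=\lceil k^{2/3}t\rceil$
and $F(z)=\min\big(0,q^{-1}\sum_{i\le q}z_i\big)$. This function is bounded and Lipschitz,
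with $|\nabla F|^2\le1/q$. Slicing at $z_q$ as in the previous subsections gives, as
quadratic forms and for large $n$,
\[
H'+kF\ \ge\ qz_q+k\min(0,z_q)+\Gamma_n^{k+q}(-z_q)\ \ge\ -I(k+q)-1 .
\]
The last step is Lemma~\ref{l.sea} if $z_q\le0$, and is trivial otherwise.

For $s\in[0,t/2]$, let $\phi_s=k(t/2-s)(F-x_k)$ and $u_s=e^{\phi_s}e^{-sH'}\psi_x$. Then
\[
\frac d{ds}\|u_s\|^2=-2\big\langle u_s,\big(H'+k(F-x_k)-|\nabla\phi_s|^2\big)u_s\big\rangle
\le\frac{2\Upsilon(x)}t\|u_s\|^2,
\]
where $\Upsilon(x)=t\big(kx_k+I(k+q)+1+k^2t^2/(4q)\big)$. We have $\phi_0\le0$ on the
support of $\psi_x$, and $\phi_{t/2}=0$. So $\|e^{-tH'/2}\psi_x\|^2\le p(x)e^{\Upsilon(x)}$,
and Lemma~\ref{l.par} applies.

Our choice of $q$ gives $\Upsilon(x)\le ktx_k+tI(k)+Gk^{4/3}t^2$, and
$k^{4/3}t^2\le(kt)^{3/2}$. If $g_0$ is small, Lemma~\ref{l.laplace}(ii) applies with
$\tau=2kt$. By H\"older's inequality,
\begin{align*}
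\E\,e^{kt\A_k(0)-t\sum_{i\le k}\A_i(0)}
&\le\big(\E e^{2kt\A_k(0)}\big)^{1/2}\prod_{i\le k}\big(\E e^{-2kt\A_i(0)}\big)^{1/(2k)}\\
&\le\exp\Big(-kt\alpha_k+t\sum_{i\le k}\alpha_i+G(kt)^{3/2}\Big).
\end{align*}
Finally, $I(k)+\sum_{i\le k}\alpha_i-k\alpha_k=\frac15k\alpha_k+O(k^{2/3})$.
\end{proof}

\section{Optimality of the bounds}\label{s.lower}

Throughout this section, $t\ge1$ and $x_*=-\alpha_k$, where $k=\max J$.

\subsection{Confinement to thin tubes}
Fix $\delta\in(0,1]$ and a width $\ell$ for each gap of $J$. The width is infinite if $a=0$
and finite otherwise. Place the sea in $(-\alpha_n,x_*)$. Working upwards from $x_*$, in
decreasing order of index, allot an interval of width $\delta$, a \emph{tube}, to each
$j\in J$, and an interval of the chosen width to each gap. This defines a product domain in
$\Omega$.

On each tube, replace the potential by its maximum there, so that the ground state of the
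tube is a normalised sine. Let $\Phi\ge0$ be the ground state of the product domain. It does
not depend on $t$.

\begin{lemma}\label{l.tube}
Set $\Lambda=I(k)-\sum_{\mathrm{gaps}}(a\ell+\kappa_q(\ell))$. Then
\[
M_J(t)\ge(g\delta^2/t)^{|J|}\,e^{t(\Lambda-k|J|\delta)}\,\limsup_n\langle\Psi,\Phi\rangle^2 .
\]
The same bound, multiplied by $e^{|J|(t^3/12-t\delta)}$, holds for $\Mp_J(t)$.
\end{lemma}

\begin{proof}
We add the energies as in \eqref{e.costs}, and use
$\Gamma^k_n(\alpha_k)\to k\alpha_k-I(k)$. This shows that the energy of $\Phi$ exceeds $\En$
by at most
\[
\gamma=|J|\pi^2\delta^{-2}+k|J|\delta-\Lambda+o(1).
\]
By \eqref{e.law} and the spectral theorem, $Y$ stays in the domain during $[0,t]$ with
probability at least $e^{-t\gamma}\langle\Psi,\Phi\rangle^2$. In that case the increments of
$Y_J$ lie in the set $A$ of paths all of whose coordinates have oscillation at most
$\delta$. Since $A$ is closed, the lower bound on its probability passes to $\A$.

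We now bound $\B(A)$. If a path $f$ has oscillation at most $\delta$, then $y+f$ stays in
$(0,\delta+\eta)$ for a set of $y$ of length at least $\eta$. For one coordinate, therefore,
\[
\eta\,\B(A)\le(\delta+\eta)\exp\big(-\pi^2t/(\delta+\eta)^2\big).
\]
The choice $\eta=\delta^3/t$ gives $\B(A)\le Gt\delta^{-2}e^{-\pi^2t/\delta^2}$. Taking the
ratio of the two probabilities proves the first claim. For the second, \eqref{e.cm} shows
that $\B(A+Q)=\int_A\mathcal D^{-1}d\B\le e^{-|J|(t^3/12-t\delta)}\B(A)$.
\end{proof}

\subsection{The overlap at a node}
Write $\vec\varphi(y)=(\varphi_i(y))_{i\le n}$. For $\zeta\in L^2$, write
$\hat\zeta=(\langle\zeta,\varphi_i\rangle)_{i\le n}$, so that $|\hat\zeta|\le\|\zeta\|$. Let
$\chi_i$ and $\eta_i^\delta$ be the normalised eigenfunctions of $h$ on $(-\alpha_n,x_*)$
and on $(x_*+\delta,\infty)$, extended by zero. Set
\[
O_n(\delta,y)=\big|\det\big(\hat\eta^\delta_1,\dots,\hat\eta^\delta_{k-1},\vec\varphi(y),
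\hat\chi_1,\dots,\hat\chi_{n-k}\big)\big| .
\]
Suppose that $y\in[x_*,x_*+\delta]$. By Andr\'eief's identity, $O_n(\delta,y)$ is the inner
product of the slice of $\Psi$ at $y_k=y$ with the product of two ground states: that of
$k-1$ particles above $x_*+\delta$, and that of the sea below $x_*$.

\begin{proposition}\label{p.overlap}
$\liminf_nO_n(0,x_*)^2\ge gk^{-2/3}$.
\end{proposition}

\begin{proof}
Let $h_x$ be $h$ on $(-\alpha_n,\infty)$ with a further Dirichlet condition at $x$. Denote
its eigenvalues by $\nu_1\le\nu_2\le\cdots$ and its normalised eigenfunctions by $\zeta_l$.
The min-max principle gives $e_l\le\nu_l\le e_{l+1}$. Put $r=n-1$. Let $D(x)$ be the
absolute value of the determinant formed by the first $r$ coordinates of
$\vec\varphi(x),\hat\zeta_1,\dots,\hat\zeta_{r-1}$.

\emph{Step 1: a product formula.} Suppose that $\omega_i=\varphi_i(x)^2>0$ for all $i$. This
excludes only countably many $x$. The diagonal Green's function
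$\mathcal G(z)=\sum_{i\ge1}\omega_i/(e_i-z)$ has one zero in each interval $(e_l,e_{l+1})$.
At such a zero, the Green's function with source $x$ vanishes at $x$, and so is an
eigenfunction of $h_x$. The zero is therefore $\nu_l$, and
\[
\zeta_l=\pm\,\mathcal G'(\nu_l)^{-1/2}\sum_{i\ge1}\frac{\varphi_i(x)}{e_i-\nu_l}\,\varphi_i .
\]
Let $V_e$ and $V_\nu$ be the Vandermonde determinants of $(e_i)_{i\le r}$ and
$(\nu_l)_{l<r}$, and let $P=\prod_{i\le r,\,l<r}|e_i-\nu_l|$. Cauchy's determinant, with one
row consisting of ones, gives
\[
D(x)^2=\frac{\prod_{i\le r}\omega_i}{\prod_{l<r}\mathcal G'(\nu_l)}\cdot\frac{V_e^2V_\nu^2}{P^2}.
\]
Define $T$ by
\[
\mathcal G(z)=T(z)\,\frac{\prod_{l<r}(\nu_l-z)}{\prod_{i\le r}(e_i-z)} .
\]
On $(-\infty,\nu_r)$, the function $T$ is positive and nonincreasing, and $T(z)/(\nu_r-z)$
is nondecreasing. To see this, truncate the series for $\mathcal G$. Then $T$ is a positive
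multiple of a finite product $\prod_{l\ge r}(\nu_l-z)/(e_{l+1}-z)$, and both monotonicities
follow from interlacing. They persist as the truncation is removed, since the series
converges locally uniformly and its zeros converge.

Taking residues at the $e_i$ and derivatives at the $\nu_l$ gives
$\prod_i\omega_i=PV_e^{-2}\prod_iT(e_i)$ and
$\prod_l\mathcal G'(\nu_l)=V_\nu^2P^{-1}\prod_lT(\nu_l)$. Hence
\[
D(x)^2=\prod_{i\le r}T(e_i)\Big/\prod_{l<r}T(\nu_l).
\]
The rational function $\mathcal G/T$ is asymptotic to $-1/z$, so
$\sum_{i\le r}\omega_i/T(e_i)=1$. For any $i_0\le r$, it follows that
$T(e_{i_0})\ge\sum_{i=i_0}^r\omega_i$. Pair $T(\nu_l)$ with $T(e_l)$ if $l<i_0$, and with
$T(e_{l+1})$ otherwise. The two monotonicities yield
\begin{equation}\label{e.prod}
D(x)^2\ge\Big(\sum_{i=i_0}^r\omega_i\Big)\prod_{l=i_0}^{r-1}\frac{\nu_r-e_{l+1}}{\nu_r-\nu_l}.
\end{equation}

\emph{Step 2: the wall at $x_*$.} The function $\varphi_n$ is a multiple of $\Ai$, so it
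vanishes at $x_*$. It has $k-1$ zeros above $x_*$ and $n-k-1$ zeros in $(-\alpha_n,x_*)$.
So $h_{x_*}$ has exactly $n-2$ negative eigenvalues, with eigenfunctions
$\eta^0_1,\dots,\eta^0_{k-1}$ and $\chi_1,\dots,\chi_{n-k-1}$. Also $\nu_r=0$. Both sides of
\eqref{e.prod} are thus continuous at $x_*$, and the inequality holds there.

These $n-2$ eigenfunctions are orthogonal to $\varphi_n$, and $\chi_{n-k}$ is the
normalisation of $\varphi_n\one_{y<x_*}$. Among the vectors defining $O_n(0,x_*)$, only
$\hat\chi_{n-k}$ has a nonzero last coordinate. Consequently
\[
O_n(0,x_*)^2=\|\varphi_n\one_{y<x_*}\|^2D(x_*)^2=\big(1-\alpha'(n)/\alpha'(k)\big)D(x_*)^2 .
\]

Let $\sigma=\alpha_k-\alpha(k-\frac12)$, and let $i_0$ be the least index with
$e_{i_0}\ge-\sigma$. Riemann summation and the substitution $u=\alpha(v)$ give
\[
\sum_{i=i_0}^r\omega_i\to\int_{\alpha_k-\sigma}^{\alpha_k}\Ai(-u)^2du
=\pi^{-2}\int_{k-1/2}^k\alpha'(v)^2\sin^2(\pi v)\,dv\ge gk^{-2/3}.
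\]
The $k-1$ negative eigenvalues $\alpha_i-\alpha_k$ of the upper interval are less than
$-\sigma$. For $i_0\le l<r$, we therefore have $\nu_l=\mu_{l-k+1}$. By \eqref{e.mu} with
$u=\alpha_k$, and the convexity of $N$,
\[
N(e_{l+1}+\alpha_n)-N(\nu_l+\alpha_n)=k-N(\alpha_k+\nu_l)\le|\nu_l|/\alpha'(k).
\]
Hence $e_{l+1}-\nu_l\le|\nu_l|\,\alpha'(l)/\alpha'(k)$. The product in \eqref{e.prod} is at
least $\prod_{l=i_0}^{r-1}\big(1-\alpha'(l)/\alpha'(k)\big)$, which converges to
$e^{-\sigma/\alpha'(k)}\ge g$.
\end{proof}

\subsection{One curve, and an arbitrary set of curves}
\begin{proof}[Proof of the lower bounds in Theorem~\ref{t.stat} and \eqref{e.one}]
Let $J=\{k\}$, so that $\Lambda=\lambda_k$. By \eqref{e.riemann}, $|\vec\varphi(y)|^2$ and
$|\vec\varphi\,'(y)|^2$ converge locally uniformly to $\int_y^\infty\Ai^2$ and
$\int_y^\infty(\Ai')^2$. For large $n$ and $y\in[x_*,x_*+1]$, the Airy asymptotics give
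$|\vec\varphi(y)|\le Gk^{1/6}$ and $|\vec\varphi\,'(y)|\le Gk^{1/2}$. Since $\eta^\delta_i$
is a translate of $\eta_i^0$, we also have
$\|\eta_i^\delta-\eta_i^0\|\le\delta\|(\eta_i^0)'\|\le\delta\alpha_i^{1/2}$.

Changing one vector at a time and using Hadamard's inequality, we find that
\[
|O_n(\delta,y)-O_n(0,x_*)|\le G\delta k^{3/2}\qquad\text{for }y\in[x_*,x_*+\delta].
\]
Take $\delta=gk^{-2}t^{-1}$ with $g$ small. By Proposition~\ref{p.overlap},
$O_n(\delta,y)\ge gk^{-1/3}$ throughout the tube for large $n$. Integrating against the
normalised sine gives $\langle\Psi,\Phi\rangle^2\ge g\delta k^{-2/3}$. Lemma~\ref{l.tube}
now shows that $M_k(t)$ and $e^{-t^3/12}\Mp_k(t)$ are both at least
$gk^{-7}t^{-4}e^{\lambda_kt}$.
\end{proof}

\begin{proof}[Proof of the limit in Theorem~\ref{t.main}]
It suffices to show that $\limsup_n\langle\Psi,\Phi\rangle>0$ for each $\delta$ and each
choice of widths. We may then let $t\to\infty$ in Lemma~\ref{l.tube}, and optimise over
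these choices. Define
\[
\Xi_n(y_1,\dots,y_k)=\det\big(\vec\varphi(y_1),\dots,\vec\varphi(y_k),\hat\chi_1,\dots,\hat\chi_{n-k}\big).
\]
Then $\langle\Psi,\Phi\rangle=\int|\Xi_n|\,\Phi^{\mathrm{top}}$, where $\Phi^{\mathrm{top}}$
is the factor of $\Phi$ that belongs to the top $k$ particles. This factor does not depend
on $n$.

The functions $\Xi_n$ are entire. By Hadamard's inequality and the decay of $\Ai$, they are
bounded uniformly in $n$ on compact subsets of $\mathbb C^k$ and on $[x_*,\infty)^k$. A
subsequence therefore converges locally uniformly to an entire function $\Xi$.

Now $O_n(0,x_*)$ is the integral of $|\Xi_n(\cdot,x_*)|$ against a fixed integrable
function, the ground state of $k-1$ particles above $x_*$. By bounded convergence and
Proposition~\ref{p.overlap}, $\Xi$ is not identically zero. So it is nonzero almost
everywhere on $\R^k$, and Fatou's lemma gives
$\limsup_n\langle\Psi,\Phi\rangle\ge\int|\Xi|\,\Phi^{\mathrm{top}}>0$.
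\end{proof}

\subsection{The top $k$ parabolic curves}
\begin{proof}[Proof of the lower bound in \eqref{e.top}]
The function $f+Q\mapsto\mathcal D(f)$ has $\B$-integral one. By Jensen's inequality and
stationarity,
\[
\log\Mp_{[k]}(t)\ge\log\E\,\mathcal D(\A_{[k]})\ge\E\log\mathcal D(\A_{[k]})=kt^3/12 .
\]
This suffices if $t\ge k^{1/3}$.

Suppose that $t<k^{1/3}$, so that $kt^3\le(kt)^{3/2}$. Put $z=G(kt)^{1/2}$ with $G$ large,
and $c=-\alpha_k-z$. By Lemma~\ref{l.laplace}(iii) and Corollary~\ref{c.move}, with
probability at least $1/2$ the path $w=(\A_i+Q)_{i\le k}$ satisfies
\[
w_1\ge\dots\ge w_k\ge c\ \text{ on }[0,t],\qquad w_1(0),w_1(t)\le z,\qquad
\int_0^t\sum_{i\le k}(w_i+\alpha_i)\le ktz .
\]
Let $A$ be the closed set of increments of paths with these properties. Then
$\Mp_{[k]}(t)\ge1/(2\B(A))$.

Let $U$ be the set of decreasing lists of $k$ points in $(c,z+1)$. Its volume is at most
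$(Gk)^k/k!$. Take a path with the above properties, and add constants
$1>b_1>\dots>b_k>0$ to its coordinates. These constants form a set of volume $1/k!$. The new
path is strictly ordered, lies above $c$, starts and ends in $U$, and has area at most
$kt(z+1)-t\sum_i\alpha_i$.

Let $H_c$ be the operator for $k$ particles in $(c,\infty)$, whose energy is
$kc+\sum_{i\le k}\alpha_i$. The Feynman-Kac formula gives
\[
\frac{\B(A)}{k!}\,e^{t\sum_i\alpha_i-kt(z+1)}\le\langle\one_U,e^{-tH_c}\one_U\rangle
\le\frac{(Gk)^k}{k!}\,e^{-t(kc+\sum_i\alpha_i)} .
\]
Thus $-\log\B(A)\ge t\big(2\sum_{i\le k}\alpha_i-k\alpha_k\big)-G(kt)^{3/2}$. Since
$2\sum_{i\le k}\alpha_i-k\alpha_k=\frac15k\alpha_k+O(k^{2/3})$, the proof is complete.
\end{proof}

\section{Brownian last passage percolation}\label{s.lpp}

Let $X_1>\dots>X_n$ be the eigenvalues of a GUE matrix $W$ with density proportional to
$e^{-\operatorname{tr}W^2/2}$. Put $R_j=2\sqrt n-X_j$. We use three known facts.
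\begin{enumerate}
\item[(a)] An $L$-Lipschitz function of $(X_j)$ exceeds its mean by $r$ with probability at
most $e^{-r^2/(2L^2)}$. This follows from Gaussian concentration and the Hoffman-Wielandt
inequality.
\item[(b)] $\P(X_1\ge2\sqrt n+r)\le e^{-r^2/2}$ for $r\ge0$ \cite[Section 6.2]{AS}.
\item[(c)] The number of eigenvalues in a half-line is distributed as a sum of independent
Bernoulli variables \cite{HKPV}. Its mean differs from the semicircle prediction by $O(1)$,
uniformly in the half-line \cite{GT}.
\end{enumerate}

\begin{lemma}\label{l.gue}
Let $R=R_k$ with $k\le n-3$, and let $\tau\ge1$. Then
\[
\E e^{\tau n^{1/6}R_+}\le e^{G(\tau k^{2/3}+\tau^3)}\qquad\text{and}\qquad
\E e^{R_+^2}\le e^{G(1+k^{4/3}n^{-1/3})}.
\]
\end{lemma}

\begin{proof}
For $0\le s\le8n^{2/3}$, fact (c) shows that the mean number of eigenvalues above
$2\sqrt n-sn^{-1/6}$ is at least $gs^{3/2}-G$. A Bernoulli sum $\mathcal N$ satisfies
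$\E e^{-\mathcal N}\le e^{-\E\mathcal N/2}$, so
\[
\P(n^{1/6}R_j>s)\le Ge^{\,j-gs^{3/2}} .
\]
For $s>8n^{2/3}$, the same bound follows from (b) applied to $-X_n$. Integration gives the
first claim, and also $\E R_j\le Gj^{2/3}n^{-1/6}$.

The average $\bar R$ of $R_k,\dots,R_{k+3}$ is at least $R$, and is a $\frac12$-Lipschitz
function of the eigenvalues. The second claim follows from (a) and
$R_+^2\le\frac32(\bar R-\E\bar R)_+^2+3(\E\bar R)_+^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lpp}]
Put $\theta=tn^{-1/3}\le1/2$, $a=n(1-\theta)$ and $b=n(1+\theta)$. We must bound the density
of the increments of $D_k$ on $[a,b]$ with respect to standard Brownian motion with unit
drift.

The process $e^{-s}D(e^{2s})$ is the stationary Dyson Ornstein-Uhlenbeck process. Its law
has the form \eqref{e.law} on the whole line, with the potential $y^2/4$ in place of $y$.
The one-particle eigenvalues are now $i-\frac12$. The time interval has length
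$s_0=\frac12\log(b/a)$.

In \eqref{e.rho}, remove the wall, and bound the semigroup of the other $n-1$ particles by
its norm. This shows that the $k$th curve has density at most
\[
\sqrt{p(x)p(y)}\,\exp\Big((n-\tfrac12)s_0-\tfrac14\int w^2\Big)
\]
at a path $w$ with endpoints $x$ and $y$. Here $p$ is the density of $X_k$. For a single
Brownian motion, the case $n=1$, equality holds, and $p$ is the standard normal density
$\phi$. So the density of $D_k|_{[a,b]}$ with respect to a standard Brownian motion started
at the origin at time zero is at most
\[
(b/a)^{(n-1)/2}\sqrt{\frac{p(x)p(y)}{\phi(x)\phi(y)}},\qquad
x=\frac{D_k(a)}{\sqrt a},\quad y=\frac{D_k(b)}{\sqrt b}.
\]

Under the Brownian law, given the increments on $[a,b]$, the variable $x$ has density
$\phi$, and $\Delta=\sqrt b\,y-\sqrt a\,x$ is fixed. Passing to a reference motion with unit
drift multiplies the density by $e^{-\Delta+(b-a)/2}$. On completing squares, we see that
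the density we seek is at most
\[
(b/a)^{(n-1)/2}e^{-(b-a)/2}\int\sqrt{p(x)p(y)}\,
\exp\Big(\tfrac14(y-2\sqrt b)^2-\tfrac14(x-2\sqrt a)^2\Big)dx .
\]
Let $\beta=2\sqrt b-2\sqrt n$ and $\beta'=2\sqrt n-2\sqrt a$. Since $n\ge8$, we have
$1\le\beta\le\beta'\le2n^{1/6}t$. Apply the Cauchy-Schwarz inequality, using
$dx=(b/a)^{1/2}dy$, and discard the factor $e^{(\beta^2-\beta'^2)/4}\le1$. The resulting
bound is
\[
(b/a)^{n/2}e^{-n\theta}\,\big(\E e^{R^2/2+\beta R}\big)^{1/2}\big(\E e^{-R^2/2+\beta'R}\big)^{1/2}.
\]
The prefactor is at most $e^{Gn\theta^3}=e^{Gt^3}$. The second expectation is at most
$\E e^{\beta'R_+}$. By (b), the event $\{R<0\}$ contributes at most
$1+\int_0^\infty re^{-\beta r}dr\le2$ to the first expectation. The event $\{R\ge0\}$
contributes at most $\big(\E e^{R_+^2}\,\E e^{2\beta R_+}\big)^{1/2}$. Lemma~\ref{l.gue}
with $\tau=4t$ completes the proof.
\end{proof}

\end{document}
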